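# A short proof of Behrens's theorem on the homology of the Goodwillie layers of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrens showed that the mod 2 homology of the Goodwillie layers of a sphere is free on one generator over an explicit algebra of Dyer–Lashof-like operations. His proof starts from the Arone–Mahowald computation of that homology. We prove both results together, by an induction whose main inputs are two classical facts about free Lie algebras.

## 1. Introduction

Homology has coefficients in $\mathbb F_2$. Let $\partial_*$ be Ching's operad of Goodwillie derivatives of the identity [C]. The free $\partial_*$-algebra on a spectrum $X$ is
$$L(X)=\bigvee_{m\ge1}L_m(X),\qquad L_m(X)=(\partial_m\wedge X^{\wedge m})_{h\Sigma_m}.$$
We call $m$ the *weight*. For $n\ge1$, the spectrum $L_m(S^n)$ is the $m$th Goodwillie layer $\mathbb D_m(S^n)$. Let $\iota_n\in H_nL_1(S^n)$ be the fundamental class.

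Write $D_2A=A^{\wedge2}_{h\Sigma_2}$. Since $\partial_2=S^{-1}$ with trivial action, an algebra $A$ has a structure map $\xi:\Sigma^{-1}D_2A\to A$. For $a\in H_dA$ put
$$Q^ja=e_{j-d}\otimes a\otimes a\in H_{d+j}D_2A,\qquad \bar Q^ja=\xi_*\sigma^{-1}Q^ja\in H_{d+j-1}A.$$
Both are zero for $j<d$. The $\bar Q^j$ are Behrens's operations. They double weight.

For $J=(j_1,\dots,j_k)$ write $|J|=k$ and $\bar Q^J=\bar Q^{j_1}\cdots\bar Q^{j_k}$. Let $\mathrm{CU}(n)$ be the set of integer sequences with $j_i>2j_{i+1}$ and $j_k\ge n$, including the empty sequence. For $n\ge1$, let $\bar{\mathcal R}_n$ be the algebra generated by symbols $\bar Q^j$, $j\ge0$, subject to
$$\bar Q^{j_1}\cdots\bar Q^{j_k}=0\quad\text{if }j_1<j_2+\dots+j_k+n,\tag{R1}$$
$$\bar Q^r\bar Q^s=\sum_{\ell=0}^{r-s-1}\binom{2s-r+1+2\ell}{\ell}\bar Q^{2s+1+\ell}\bar Q^{r-s-1-\ell}\quad\text{if }s<r\le2s.\tag{R2}$$

**Theorem.**

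**(a)** For every integer $n$ and every $m\ge1$, the classes $\bar Q^J\iota_n$ with $J\in\mathrm{CU}(n)$ and $2^{|J|}=m$ form a basis of $H_*L_m(S^n)$. In particular, this group vanishes unless $m$ is a power of $2$.

**(b)** For $n\ge1$, the operations make $H_*L(S^n)$ the free $\bar{\mathcal R}_n$-module on $\iota_n$.

**(c)** For $n\ge1$ and $J\in\mathrm{CU}(n)$ of length $k$, the isomorphism of [AM, Theorem 3.16] sends $Q^J\iota_n$ to $\sigma^k\bar Q^J\iota_n$.

This contains all of Theorem 1.5.1 of Behrens's memoir [B], which he calls his main observation. It also contains the Arone–Mahowald basis and vanishing theorems at the prime 2.

### Previous work

Arone and Mahowald [AM] computed $H_*L_m(S^n)$ from the skeletal spectral sequence of the partition complex. This requires the homology of all iterated extended powers and an analysis of the transfers between them. Arone and Dwyer [AD] later identified the layers with Steinberg summands. Behrens deduced his theorem from [AM], using the transfer formula for $\Sigma_2\wr\Sigma_2\subset\Sigma_4$ of Kahn–Priddy and Kuhn [Ku] and the Adem relations of the Dyer–Lashof algebra. The extensions by Antolín Camarena [AC] and Kjaer [Kj] take these computations as input.

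Several recent papers are related.

- Knudsen and Li [KL] reprove the vanishing theorem using configuration spaces. They leave the nonvanishing cases to future work.
- Nervo [N] proposes recovering [AM] from a calculus version of Gray's sequence, and asks for a quick proof of an injectivity statement needed for this.
- Blans and Heuts [BH] construct an EHP sequence of spectral Lie algebras, taking its exactness from [B] and [AM].
- Arone and Brantner [AB] and Nuiten and Fu [NF] obtain EHP sequences in neighbouring settings from commutative or divided power algebras. (I have seen only part of [NF].)

### What is new

The contribution is the proof. We show by induction on weight that the homology of the fibre of $L(S^n)\to\Omega L(S^{n+1})$ is generated by one class under the operations. This forces the basis. The relations then follow from two low-degree cases by capping with a Stiefel–Whitney class.

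Thus we do not use the homology of general symmetric groups, the transfer formula, the Dyer–Lashof Adem relations, Steinberg modules, James's fibration or the chain rule. No theorem of [AM] or [B] is an input. Part (c) uses only the definition of the map it mentions.

Some of the ideas have antecedents. The resolution in §4 is the Lie analogue of Barratt's desuspension spectral sequence. The complex in §3 is the mod 2 complex of the Lie ring analyzer, studied by Goerss [G], and I claim no novelty for Lemma 2. The method of §5 is in the spirit of Kristensen's stripping of Adem relations. The geometric observation in §6 is Behrens's.

## 2. Standard facts

Algebras are weight-graded $\partial_*$-algebras in the $\infty$-category of spectra. Their limits are computed on underlying spectra, weight by weight.

**(F1)** The homology of $\partial_*$ is the Lie operad, with $H_*\partial_m=\mathrm{Lie}(m)$ placed in degree $1-m$ [C, §9]. So the homology of an algebra has a symmetric bracket of degree $-1$ satisfying the Jacobi identity. By definition, $[a,a]=\bar Q^{|a|}a$. Also,
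$$H_dL_m(S^n)=0\quad\text{for }d\le m(n-1).\tag{1}$$

**(F2)** The maps $Q^j:H_*X\to H_*D_2X$ are natural and additive, commute with the canonical map $D_2\Omega X\to\Omega D_2X$, and satisfy $\beta Q^j=(j-1)Q^{j-1}$, where $\beta$ is the Bockstein. The classes $Q^j\iota_n$, $j\ge n$, form a basis of $H_*D_2S^n$. See [M] and [BMMS, Chapters I–II]. Hence the $\bar Q^j$ are additive and commute with algebra maps and with the isomorphism $H_*\Omega A\cong H_{*+1}A$.

**(F3)** Classes $a_i\in H_{n_i}A$ determine a map $H\mathbb F_2\wedge L(\bigvee S^{n_i})\to H\mathbb F_2\wedge A$ of algebras in $H\mathbb F_2$-modules. So an identity among brackets and operations that holds on the generators of a free algebra holds on all classes of those degrees.

Let $\mathcal L(V)=\bigoplus_r\mathcal L_r(V)$ be the classical free Lie algebra on an $\mathbb F_2$-vector space $V$, in which $[u,u]=0$. It lies in the tensor algebra $T(V)$. We use two facts about it.

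**(F4) Poincaré–Birkhoff–Witt** [J, Chapter V]. The free restricted Lie algebra $R(V)\subset T(V)$ has basis $w^{2^i}$, where $i\ge0$ and $w$ runs over a homogeneous basis of $\mathcal L(V)$. Filter $T(V)$ by the number of factors from $R(V)$. The associated graded is naturally the exterior algebra $\Lambda(R(V))$.

**(F5) Lazard elimination** [Bo, II.2.9]. There is a natural decomposition
$$\mathcal L(A\oplus B)=\mathcal L(A)\oplus\mathcal L\Big(\bigoplus_{i\ge0}A^{\otimes i}\otimes B\Big),$$
where the last generators are the brackets $[a_1,[\dots,[a_i,b]]]$.

Iterate (F5), always eliminating a shortest word. This produces a set of *basic words* in letters $y_1,\dots,y_s$ such that
$$\mathcal L(V_1\oplus\dots\oplus V_s)=\bigoplus_{w\text{ basic}}\mathcal L\big(w(V_1,\dots,V_s)\big).\tag{2}$$
Here $w(V_1,\dots,V_s)$ has one tensor factor $V_i$ for each occurrence of $y_i$ in $w$. Taking $\dim V_i=1$ shows that the basic words are a basis of $\mathcal L(y_1,\dots,y_s)$.

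Now let $X=S^{n_1}\vee\dots\vee S^{n_s}$, with fundamental classes $y_i$. A word $w$, of homological degree $|w|$, gives a map $S^{|w|}\to L(X)$ and so an algebra map $L(S^{|w|})\to L(X)$. The following form of Hilton's theorem is well known; compare [AB].

**Lemma 1.** These maps give an isomorphism $\bigoplus_{w\text{ basic}}H_*L(S^{|w|})\cong H_*L(X)$.

*Proof.* Fix multiplicities $m_1,\dots,m_s$ for the letters, with sum $m$, and put $G=\prod\Sigma_{m_i}$. Operad composition gives a $G$-map
$$\bigvee_{(w,d)}G_+\wedge_{\Sigma_d}\Big(\partial_d\wedge\big(S^{1-\operatorname{length}(w)}\big)^{\wedge d}\Big)\longrightarrow\partial_m,$$
where $w$ is basic and contains each $y_i$ exactly $m_i/d$ times. By (F1), its effect on homology is the multilinear part of (2) with $\dim V_i=m_i$. So it is a homology isomorphism. It remains one after smashing with $\bigwedge_i(S^{n_i})^{\wedge m_i}$ and taking homotopy $G$-orbits. The result is the part of our map with the given multiplicities. ∎

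We call the image of $H_*L(S^{|w|})$ the *summand of $w$*. It is closed under the operations $\bar Q^j$.

## 3. An acyclic complex

Let $S^1_\bullet=\Delta^1/\partial\Delta^1$ and $V^\bullet=\mathrm{Map}_*(S^1_\bullet,\mathbb F_2)$. Then $V^s$ has basis $y_1,\dots,y_s$. Each of the $s$ codegeneracies kills one letter and renumbers the others. So the normalized cochains $N^s$ of $T(V^\bullet)$, $\Lambda(V^\bullet)$ or $\mathcal L(V^\bullet)$ are spanned by the words that involve all $s$ letters. In particular, $NV^\bullet$ is $\mathbb F_2$ in degree $1$.

**Lemma 2.** The complex $N\mathcal L_2(V^\bullet)$ is $\mathbb F_2\{[y_1,y_2]\}$, in degree $2$. For $r\ge3$, the complex $N\mathcal L_r(V^\bullet)$ is acyclic.

*Proof.* The first claim is clear. Below, all functors are evaluated on $V^\bullet$. We first show by induction that $R_r$ is acyclic for $r\ge2$.

By the Eilenberg–Zilber theorem, the cohomology of $T_r$ is $\mathbb F_2$ in degree $r$. The complex $N\Lambda^r$ is $\mathbb F_2\{y_1\cdots y_r\}$, also in degree $r$. Its generator is the image of $y_1\otimes\dots\otimes y_r$, which is a cocycle because $N^{r+1}T_r=0$. Hence the kernel of $T_r\to\Lambda^r$ is acyclic.

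By (F4), this kernel has a finite filtration whose associated graded is the sum of the terms
$$\bigotimes_i\Lambda^{a_i}(R_i),\qquad \sum_i ia_i=r,\quad a_1\ne r.$$
One term is $R_r$. Every other term has a factor $\Lambda^a(R_i)$ with $a\ge1$ and $2\le i<r$. By induction $R_i$ is acyclic, so by Dold–Kan its identity map is cosimplicially homotopic to zero. The same then holds for $\Lambda^a(R_i)$. Thus all the other terms are acyclic, and therefore so is $R_r$.

Squaring is additive modulo $[R,R]\subset\mathcal L$. By (F4) it gives a natural isomorphism $R_{r/2}\cong R_r/\mathcal L_r$, where $R_{r/2}=0$ for odd $r$. For $r\ge3$, both $R_r$ and $R_{r/2}$ are acyclic, so $\mathcal L_r$ is acyclic. ∎

## 4. The basis: proof of (a)

Let $Y^\bullet$ be the cosimplicial spectrum $\mathrm{Map}_*(S^1_\bullet,S^{n+1})$. Then $Y^s$ is a wedge of $s$ copies of $S^{n+1}$, we have $H_{n+1}Y^\bullet=V^\bullet$, and $\operatorname{Tot}Y^\bullet=S^n$. Moreover,
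$$(Y^\bullet)^{\wedge m}=\mathrm{Map}_*\big((S^1_\bullet)^{\wedge m},(S^{n+1})^{\wedge m}\big).$$
The simplicial set $(S^1_\bullet)^{\wedge m}$ has dimension $m$, so $\operatorname{Tot}_t(Y^\bullet)^{\wedge m}=(S^n)^{\wedge m}$ for $t\ge m$. The finite limit $\operatorname{Tot}_t$ commutes with the exact functor $(\partial_m\wedge-)_{h\Sigma_m}$. Hence the canonical algebra map
$$L(S^n)\longrightarrow\operatorname{Tot}L(Y^\bullet)$$
is an equivalence, and the Tot tower is finite in each weight.

The fibre of $\operatorname{Tot}_s\to\operatorname{Tot}_{s-1}$ is $\Omega^sN^s$, where $N^s$ is the total fibre of the codegeneracies [BK, X.6]. This identification is natural, so by Yoneda it holds in algebras. Since $Y^0=0$, the map to $\operatorname{Tot}_1$ is an algebra map
$$E:L(S^n)\to\Omega L(S^{n+1}).$$
It is an equivalence in weight $1$. Omitting desuspension symbols, (F2) therefore gives $E_*\bar Q^J\iota_n=\bar Q^J\iota_{n+1}$.

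Let $F$ be the fibre of $E$. The map to $\operatorname{Tot}_2$ gives an algebra map
$$\psi:F\to\Omega^2N^2\to\Omega^2L(Y^2).$$
The tower gives a spectral sequence converging to $H_*F_m$. Its $E_1$-page is the complex
$$C^2\xrightarrow{\delta}C^3\xrightarrow{\delta}\cdots\xrightarrow{\delta}C^m,\qquad C^s=N^sH_*L_m(Y^\bullet),$$
where $\delta$ is the sum of the cofaces. Its edge map is $\psi_*$.

We prove (a) by induction on $m$, for all $n$ at once. The case $m=1$ is trivial, so let $m\ge2$.

**Step 1: the cohomology of $C^*$.** By Lemma 1, $C^s$ is the weight $m$ part of the summands of those basic words $w$ that involve all $s$ letters. Since $s\ge2$, such a word has length $r\ge2$, so the inductive hypothesis applies to its summand. Also $|w|=rn+1$. Thus $C^s$ has basis
$$\bar Q^Jw,\qquad J\in\mathrm{CU}(rn+1),\quad 2^{|J|}r=m.$$
Give $C^s$ the increasing filtration by the length $r$.

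The operations are natural and additive, so $\delta\bar Q^Jw=\bar Q^J\delta w$. The class $\delta w$ is computed by the same substitutions of letters as in $\mathcal L_r(V^\bullet)$. There, rewriting the result in basic words uses bilinearity, symmetry, the Jacobi identity and $[u,u]=0$. Only the last of these fails in homology.

The Jacobi identity does give $[[u,u],v]=0$. So the error in the rewriting is a sum of classes $[u,u]=\bar Q^{|u|}u$, with $u$ of weight $r/2$. Such a class $u$ lies in the sum of the summands of words of length at most $r/2$, and this sum is closed under the operations. Hence $\bar Q^J$ of the error has filtration less than $r$.

It follows that $\delta$ preserves the filtration, and that the $r$th graded piece is a direct sum of copies of $N\mathcal L_r(V^\bullet)$, one for each $J$. By Lemma 2, the cohomology of $C^*$ is concentrated in $C^2$, with basis
$$\bar Q^J[y_1,y_2],\qquad J\in\mathrm{CU}(2n+1),\quad 2^{|J|+1}=m.\tag{3}$$

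**Step 2: the homology of $F$.** By Step 1 the spectral sequence collapses, and $\psi_*$ maps $H_*F_m$ isomorphically onto the span of (3). In particular, $H_*F_2$ is spanned by one class $z$, with $\psi_*z=[y_1,y_2]$. Since $\psi_*$ commutes with the operations, the classes $\bar Q^Jz$, with $J$ as in (3), form a basis of $H_*F_m$.

The class $\bar Q^n\iota_n\in H_*L_2(S^n)$ is nonzero by (F2), and $E_*$ kills it. So it is the image of $z$. Therefore
$$H_*F_m\to H_*L_m(S^n)\quad\text{sends}\quad\bar Q^Jz\longmapsto\bar Q^J\bar Q^n\iota_n.\tag{4}$$
These images are exactly the proposed basis elements with last index $n$.

**Step 3: spanning.** Consider the exact sequence
$$H_dF_m\to H_dL_m(S^n)\xrightarrow{E_*}H_{d+1}L_m(S^{n+1}).$$
Suppose the right-hand group is spanned by its proposed basis. Each element $\bar Q^J\iota_{n+1}$ of that basis lifts to $\bar Q^J\iota_n$. By (4), the middle group is then spanned by its proposed basis. Since $m\ge2$, (1) gives $H_{d+t}L_m(S^{n+t})=0$ for large $t$. Downward induction on $t$ proves spanning.

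**Step 4: independence.** By Step 3, $E_*$ is onto in every degree. So (4) is injective, for every $n$.

Take a nonempty sum of distinct proposed basis elements of $H_*L_m(S^n)$, and let $n'$ be the largest last index that occurs. Applying $E_*^{n'-n}$ kills the terms with smaller last index. What remains is a nonempty sum of distinct monomials $\bar Q^J\bar Q^{n'}\iota_{n'}$. It is nonzero by the injectivity of (4) for $n'$. This proves (a). ∎

## 5. The relations: proof of (b)

For integers $r\le2s+1$ put
$$\Delta_{r,s}=\bar Q^r\bar Q^s+\sum_{\ell\ge0}\binom{2s-r+1+2\ell}{\ell}\bar Q^{2s+1+\ell}\bar Q^{r-s-1-\ell}.$$
The sum is finite on any given class. Note that $\Delta_{2s+1,s}=0$ identically, since $\binom{2\ell}{\ell}$ is even for $\ell>0$.

The ring $H^*B\Sigma_4$ acts on $H_*L_4(S^n)$ by cap product. Let $c$ be cap product with the class $w_2$ of the permutation representation $\mathbb R^4$.

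**Lemma 3.** For all integers $r$ and $s$,
$$c(\bar Q^r\bar Q^s\iota_n)=\bar Q^{r-2}\bar Q^s\iota_n+\bar Q^{r-1}\bar Q^{s-1}\iota_n.$$

*Proof.* The structure map $\Sigma^{-1}D_2L_2(S^n)\to L_4(S^n)$ is a map of homotopy orbits over the inclusion $\Sigma_2\wr\Sigma_2\subset\Sigma_4$. So we may restrict $w_2$ to this subgroup.

There $\mathbb R^4=1\oplus\tau\oplus U$, where $\tau$ is the sign character of the outer $\Sigma_2$ and $U$ is induced from the sign character of one inner factor. Let $t=w_1(\tau)$, and let $x$ generate $H^1B\Sigma_2$. The Euler class $w_2(U)$ is the external Steenrod square $P(x)$. Evaluating on $(12)$ and $(13)(24)$ shows that $w_1(U)=t+\operatorname{tr}(x\otimes1)$. Since $t$ restricts to zero on $\Sigma_2\times\Sigma_2$, it annihilates transfers from that subgroup. Thus $w_2$ restricts to $t^2+P(x)$.

On the homology of a quadratic construction, these classes act by
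$$t\cap(e_i\otimes v\otimes v)=e_{i-1}\otimes v\otimes v,\qquad P(x)\cap(e_i\otimes v\otimes v)=e_i\otimes(x\cap v)\otimes(x\cap v).$$
Take $v=\bar Q^s\iota_n$, for which $x\cap v=\bar Q^{s-1}\iota_n$. ∎

For $r\le2s$, Lemma 3 gives
$$c(\Delta_{r,s}\iota_n)=\Delta_{r-2,s}\iota_n+\Delta_{r-1,s-1}\iota_n.\tag{5}$$
Indeed, the terms outside the sums agree. In the sums, compare coefficients of $\bar Q^{2s-1+\ell}\bar Q^{r-s-1-\ell}$. With $M=2s-r+1+2\ell$, the required identity is
$$\binom M\ell+\binom{M-2}{\ell-1}\equiv\binom{M-2}{\ell-2}+\binom{M-1}{\ell}\pmod 2,$$
which is Pascal's rule applied twice.

**Proposition 4.** For $r\le2s+1$, the operator $\Delta_{r,s}$ vanishes on the homology of every algebra.

*Proof.* By (F3) it suffices to show that $\Delta_{r,s}\iota_n=0$ for all $n$. We may assume $r\le2s$. We induct on $q=r+s-3n$.

*Case $q\le0$.* By (a), $H_*L_4(S^n)$ vanishes in the relevant degree.

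*Case $q=1$ or $2$.* Here $s\ge n+1$ and $r-s-1<n$, so $\Delta_{r,s}\iota_n=\bar Q^r\bar Q^s\iota_n$. This is zero if $r<s+n-1$. The only remaining classes are $\bar Q^{2n}v$ and $\bar Q^{2n+1}v$, where $v=\bar Q^{n+1}\iota_n$ has degree $2n$.

The first is $[v,v]$, which we treat as in [AC]. By Lemma 1, the part of $H_*L(S^n\vee S^{2n})$ with letter multiplicities $(2,1)$ is concentrated in degree $4n-2$. The class $[\bar Q^{n+1}y_1,y_2]$ lies in this part and has degree $4n-1$, so it is zero. By (F3), $[v,v]=0$.

For the second, (a) gives $\bar Q^{2n+1}v=\varepsilon\,\bar Q^{2n+2}\bar Q^n\iota_n$ with $\varepsilon\in\mathbb F_2$. Applying $\beta$ gives $0=\varepsilon\,\bar Q^{2n+1}\bar Q^n\iota_n$. So $\varepsilon=0$ by (a).

*Case $q\ge3$.* By induction, $E_*\Delta_{r,s}\iota_n=\Delta_{r,s}\iota_{n+1}=0$. So (4) gives
$$\Delta_{r,s}\iota_n=\varepsilon\,\bar Q^{2n+q}\bar Q^n\iota_n.$$
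Apply $c$. The left side becomes zero, by (5) and induction. The right side becomes $\varepsilon\,\bar Q^{2n+q-2}\bar Q^n\iota_n$. This monomial is a basis element because $q\ge3$, so $\varepsilon=0$. ∎

Now let $n\ge1$. By (a), every nonzero homogeneous class $a\in H_*L(S^n)$ has degree at least $n$. Operations of negative index therefore kill $a$, so Proposition 4 gives (R2).

We prove (R1) on $a$, for all integer sequences, by induction on $k$. The case $k=1$ holds because $|a|\ge n$. For $k\ge2$ put $d=j_3+\dots+j_k+n$, so that $j_1<j_2+d$. If $j_2<d$, the inductive hypothesis applies directly. Otherwise $j_1<2j_2$, and Proposition 4 rewrites $\bar Q^Ja$ as a sum of terms whose second index is at most $j_1-j_2-1<d$. These vanish by induction.

Thus $H_*L(S^n)$ is an $\bar{\mathcal R}_n$-module. By (R1), a nonzero monomial of $\bar{\mathcal R}_n$ has $j_1>\dots>j_k\ge n$. If $J\notin\mathrm{CU}(n)$, then (R2) rewrites it in lexicographically larger monomials with the same length and index sum. There are finitely many of these, so the monomials with $J\in\mathrm{CU}(n)$ span $\bar{\mathcal R}_n$. By (a), acting on $\iota_n$ carries this spanning family to a basis. Hence $\bar{\mathcal R}_n\to H_*L(S^n)$ is an isomorphism. ∎

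## 6. The Arone–Mahowald labels: proof of (c)

We recall the definitions. In Ching's model [C, §4], $\partial_{2^k}$ is the dual of the partition complex $K$. A non-basepoint of $K$ is a rooted metric tree with root at height $0$ and $2^k$ labelled leaves at height $1$. It lies in the $k$-skeleton $K^{(k)}$ exactly when its internal vertices occupy at most $k$ distinct heights. The cooperad structure cuts off subtrees and rescales them to height $1$.

Fix a labelled complete binary tree $\Gamma$ with $2^k$ leaves. Its symmetry group is $W=\Sigma_2^{\wr k}$. The trees of shape $\Gamma$ in which the height of a vertex depends only on its depth form an open $k$-simplex. Let $p:K^{(k)}\to S^k$ be the collapse onto this simplex.

Put $Z=(S^n)^{\wedge2^k}$. Restriction to the skeleton and the map $p$ induce
$$L_{2^k}(S^n)\xrightarrow{\ f\ }\mathrm{Map}(K^{(k)},Z)_{h\Sigma_{2^k}}\xleftarrow{\ g\ }\Sigma^{-k}Z_{hW}=\Sigma^{-k}D_2^kS^n.$$
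Up to the shift $\sigma^k$, the class that Arone and Mahowald label $Q^J\iota_n$ is the one whose image under $f_*$ is $g_*\sigma^{-k}Q^{j_1}\cdots Q^{j_k}\iota_n$. So, as in [B, §1.5], statement (c) is the identity
$$f_*\bar Q^J\iota_n=g_*\sigma^{-k}Q^{j_1}\cdots Q^{j_k}\iota_n.\tag{6}$$

To prove it, let $I$ be the set of internal vertices of $\Gamma$. All trees of shape $\Gamma$ form an open cell $(0,1)^I\subset K$, with coordinates
$$t_v=\frac{h(v)-h(v')}{1-h(v')}.$$
Here $h$ is height and $v'$ is the vertex just below $v$. The iterated cocomposition is the collapse $\gamma:K\to(S^1)^{\wedge I}$ onto this cell. Its dual induces the iterated structure map
$$\gamma^\vee:(\Sigma^{-1}D_2)^kS^n\to L_{2^k}(S^n),$$
which sends $\alpha=\sigma^{-1}Q^{j_1}\cdots\sigma^{-1}Q^{j_k}\iota_n$ to $\bar Q^J\iota_n$.

Every path from the root of $\Gamma$ to a leaf has $k$ internal vertices, at distinct heights. So a tree of shape $\Gamma$ lies in $K^{(k)}$ exactly when $h(v)$, or equivalently $t_v$, depends only on depth. Hence $\gamma|_{K^{(k)}}=\mu\circ p$, where $\mu:S^k\to(S^1)^{\wedge I}$ is the diagonal in each depth. Dually, $f\gamma^\vee=g\mu^\vee$.

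The map $\mu^\vee:(\Sigma^{-1}D_2)^kS^n\to\Sigma^{-k}D_2^kS^n$ moves the desuspensions outward using the canonical maps $D_2\Omega\to\Omega D_2$, since these are dual to the diagonal of $S^1$. By (F2) it sends $\alpha$ to $\sigma^{-k}Q^{j_1}\cdots Q^{j_k}\iota_n$. This proves (6) and completes the proof of the theorem. ∎
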